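\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[expansion=false]{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pow}{\mathcal P}
\newcommand{\ltL}{<_{\mathrm L}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}

\title[Counting down the strict Lipschitz order]
  {A counting proof of well-foundedness for the strict Lipschitz order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $\ZF+\DC$, the proper countably complete filters on an ordinal are
well-founded under strict Lipschitz comparison. We give a simpler proof
of this theorem of Fernandes and Duzi. Relative to a filter, every
sequence of sets has a value in $\omega$, and the two reductions
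witnessing a strict comparison add one to that value. A descending chain
of filters therefore yields a descending chain of natural numbers. The
argument only ever compares consecutive filters.
\end{abstract}

\maketitle

\section{Introduction}

Well-foundedness is what allows a comparison of complexity to be
measured by ordinals. For sets of reals ordered by continuous or
Lipschitz reductions \cite{Wadge}, it comes from the Martin--Monk
argument, which relies on determinacy and Baire category
(see \cite[Theorem~21.15]{Kechris}). For the orders on ultrafilters
that originate with Mitchell \cite{Mitchell} and Ketonen \cite{Ketonen},
it comes from countable completeness.

Goldberg's strict Lipschitz order belongs to both traditions. It is
defined by reductions between subsets of $\Pow(\delta)$, where $\delta$
is any ordinal, and so it applies to filters on $\delta$
\cite[\S5]{Goldberg}. Under the axiom of choice it is ill-founded on
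arbitrary subsets of $\Pow(\omega)$ \cite[Theorem~3.4.30]{GoldbergBook}.
Among countably complete ultrafilters, the Ultrapower Axiom identifies
it with the well-founded Ketonen order \cite[\S5]{Goldberg}, but Kaplan
showed that the two orders are consistently different \cite{Kaplan}.
Goldberg asked whether it is nevertheless always well-founded on these
ultrafilters \cite[Question~9.2.11]{GoldbergBook}.

Fernandes and Duzi proved that it is, even on countably complete
filters \cite[Theorem~2.1]{FD}. Given a descending chain $(D_n)$, they
first compose reductions to obtain a negative reduction of $D_m$ to
$D_n$ for every pair $n<m$. They then build sets $A_n$ by a simultaneous
recursion, each from all the later ones. Finally, they show that the
statements $A_n\in D_n$ satisfy the conditions of Yablo's paradox
\cite{Yablo}, and refute those conditions.

We replace the first and last of these steps by one identity about a
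single comparison: its two reductions compute the successor function on
the natural numbers. No composite reductions or transitivity are needed,
and the contradiction is a decreasing sequence in $\omega$. We keep the
simultaneous recursion, which is Goldberg's fixed point construction
\cite[Theorem~5.9]{Goldberg} carried out along a chain, as in the
Martin--Monk argument and in \cite{FD}. The form of our successor map
is borrowed from a self-referential sentence of McGee \cite{McGee}
(see Remark~\ref{rem:mcgee}). None of these results is assumed.

Section~\ref{sec:strict} contains the definitions and the whole proof.
Section~\ref{sec:ultrafilters}, which is independent of that proof,
shows that for ultrafilters the count can be given by one formula.

\section{The strict order}\label{sec:strict}

Fix an ordinal $\delta$. Call $f:\Pow(\delta)\to\Pow(\delta)$
\emph{super-Lipschitz} if
\[
 \alpha\in f(X)\iff\alpha\in f(X\cap\alpha)
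 \qquad(\alpha<\delta,\ X\subseteq\delta).
\]
Following \cite[Definition~5.10]{Goldberg} and \cite[\S2]{FD}, two
families $D,E\subseteq\Pow(\delta)$ satisfy $D\ltL E$ when some
super-Lipschitz maps $p,q$ obey
\[
 p(X)\in E\iff X\in D,\qquad q(X)\in E\iff X\notin D
 \qquad(X\subseteq\delta).
\]
We then say that $p,q$ \emph{witness} $D\ltL E$.

\begin{theorem}[$\ZF+\DC$; Fernandes and Duzi]\label{thm:main}
Every nonempty set of proper countably complete filters on $\delta$ has
a $\ltL$-minimal element. In particular, so does every nonempty set of
countably complete ultrafilters on $\delta$.
\end{theorem}

\begin{proof}
For a filter $D$ and a sequence $X=(X_1,X_2,\dots)$ of subsets of
$\delta$, let the \emph{value} $|X|_D$ be the least $k$ with
$X_k\notin D$, or $0$ if there is no such $k$.

If the theorem fails, dependent choice gives countably complete filters
$D_n$ together with maps $p_n,q_n$ witnessing $D_{n+1}\ltL D_n$, for
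$n<\omega$. Put
\[
 S_n(X)=\bigl(q_n({\textstyle\bigcap_k X_k}),\ p_n(X_1),\ p_n(X_2),\
 \dots\bigr).
\]
Then, for every sequence $X$,
\begin{equation}\label{eq:successor}
 |S_n(X)|_{D_n}=|X|_{D_{n+1}}+1.
\end{equation}
Indeed, if every $X_k$ lies in $D_{n+1}$, then so does $\bigcap_kX_k$.
The first term of $S_n(X)$ is then outside $D_n$, and both sides equal
$1$. Otherwise $\bigcap_kX_k\notin D_{n+1}$, so the first term lies in
$D_n$, while term $k+1$ lies in $D_n$ exactly when $X_k\in D_{n+1}$.

Now define sequences $X^n$ by recursion on $\alpha<\delta$, for all $n$
at once: put $\alpha$ into $X^n_k$ exactly when it belongs to the $k$th
term of
\[
 S_n\bigl(X^{n+1}_1\cap\alpha,\ X^{n+1}_2\cap\alpha,\ \dots\bigr).
\]
Since $p_n$ and $q_n$ are super-Lipschitz, deleting every
``${}\cap\alpha$'' does not affect this condition. Hence
$X^n=S_n(X^{n+1})$, and \eqref{eq:successor} gives
\[
 |X^0|_{D_0}>|X^1|_{D_1}>|X^2|_{D_2}>\cdots,
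\]
which is impossible for natural numbers.
\end{proof}

\begin{remark}\label{rem:mcgee}
McGee's $\omega$-inconsistency theorem \cite{McGee} uses a sentence
$\gamma$ asserting that not all of $T\gamma,TT\gamma,\dots$ hold, where
$T$ is a truth predicate (see \cite{Stern} for a short account). The
equation $X^n=S_n(X^{n+1})$ has the same shape, with $p_n$ read as
``true'' and $q_n$ as ``not true''. Unwinding it along the whole chain
would show that $X^n_1\in D_n$ if and only if $X^m_1\notin D_m$ for some
$m>n$, which is dual to the Yablo condition used in \cite{FD}. Because
of \eqref{eq:successor}, such a condition never has to be derived or
refuted.
\end{remark}

\section{Countably complete ultrafilters}\label{sec:ultrafilters}

Goldberg's question concerns ultrafilters, and there an
$\omega$-valued function can take the place of the sequence $X$. The
maps $q_n$ then play no role. With dependent choice, the following
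gives the ultrafilter case of Theorem~\ref{thm:main} directly.

\begin{proposition}[$\ZF$]
There is no sequence $(U_n,p_n)_{n<\omega}$ of countably complete
ultrafilters on $\delta$ and super-Lipschitz maps such that
$U_{n+1}=p_n^{-1}[U_n]$ for all $n$.
\end{proposition}

\begin{proof}
Given such a sequence, define functions $f_n:\delta\to\omega$ by
\[
 f_n(\alpha)=1+\min\bigl\{k<\omega:
   \alpha\in p_n\bigl(f_{n+1}^{-1}\{k\}\bigr)\bigr\},
\]
where $\min\varnothing=0$. This is a valid simultaneous recursion on
$\alpha$, as the right side depends only on
$f_{n+1}\upharpoonright\alpha$. By countable completeness, there is a
unique $c_n<\omega$ with $f_n^{-1}\{c_n\}\in U_n$. Thus
$p_n(f_{n+1}^{-1}\{k\})\in U_n$ exactly when $k=c_{n+1}$, so the minimum
equals $c_{n+1}$ for $U_n$-almost every $\alpha$. It follows that
$c_n=c_{n+1}+1$ for all $n$, which is impossible.
\end{proof}

Completeness enters here only to provide the numbers $c_n$. It cannot
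be dropped, since an infinite descending chain lies below each
countably incomplete ultrafilter \cite[Proposition~4.1]{FD}.

\section*{Declaration of AI use}

The arguments and text of this note were produced by Claude, an AI
system developed by Anthropic.

\end{document}
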